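\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{{\rm T}}
\newcommand{\ddc}{dd^c}
\newcommand{\bif}{{\rm bif}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\Kc}{\mathscr{K}}
\newcommand{\Man}{\mathscr{M}}
\newcommand{\hF}{\widehat F}

\title{Every bifurcation locus is the shadow of a Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
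We show that the bifurcation locus of any holomorphic family of endomorphisms of $\P^k$ is the projection of the support of a Green current for the map induced on the bundle of tangent $k$-planes. This current is a limit of normalized pull-backs of smooth forms, with the optimal error $O(1/n)$. For quadratic polynomials, the convergence without a rate is a theorem of Berteloot and Dinh. In that family we also solve their equidistribution problem for singular currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of endomorphisms of $\P^k$ of algebraic degree $d\geq2$, where $\Lambda$ is a connected complex manifold of dimension $m\geq 1$. Each $f_\lambda$ has an equilibrium measure $\mu_\lambda$, and the sum $L(\lambda)$ of its Lyapunov exponents is a continuous plurisubharmonic (p.s.h.) function of $\lambda$. The support of the \emph{bifurcation current} $T_\bif:=\ddc L$ is the \emph{bifurcation locus} of the family. See DeMarco \cite{DeM} for $k=1$ and \cite{BB,BBD,DS3} for higher dimensions.

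The family defines a single map $F(\lambda,z):=(\lambda,f_\lambda(z))$ on $M:=\Lambda\times\P^k$. Berteloot and Dinh \cite{BD} proposed to detect bifurcations through the action of $F$ on tangent directions. For the family $z^2+c$, they proved that the pull-backs of any smooth closed $(2,2)$-form under this action, divided by $n2^n$, converge to a multiple of a current whose support projects onto the boundary of the Mandelbrot set. They expected an extension to other families and to higher dimensions, and they asked for which singular currents the convergence holds. We prove such an extension, find the speed of convergence, and answer their question.

Let us describe the objects involved. Denote by $\pi:M\to\Lambda$ the projection, by $\omega$ the Fubini--Study form of $\P^k$, and by $T:=\lim d^{-n}(F^n)^*\omega$ the Green current of $F$. Let $\Pi:X\to M$ be the bundle of complex $k$-planes in the tangent bundle $\T M$. For $k=1$ it is the projectivized tangent bundle. The differential of $F$ induces a meromorphic map $\hF:X\to X$. Define a positive closed $(k+1,k+1)$-current on $X$ by
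$$\Rc:=\Pi^*\big(\pi^*(T_\bif)\wedge T^k\big)=\Pi^*\ddc(L\,T^k).$$
Since $\pi_*(L\,T^k)=L$, the map $\pi\circ\Pi$ sends the support of $\Rc$ onto the bifurcation locus.

Let $X_\lambda$ be the fiber of $X$ over $\lambda$. Let $\theta$ be a Chern form of the dual of the determinant of the tautological bundle of $X$, and put $\Omega_0:=\omega^k\wedge\theta$. We call the family \emph{algebraic} if $\Lambda$ is quasi-projective and $F$ is a morphism. Our main result exhibits $\Rc$ as a Green current of $\hF$. Its support is thus a Julia set in the sense of \cite{BD}.

\begin{theorem}\label{t:main}
Let $\Omega$ be a smooth closed $(k+1,k+1)$-form on $X$. Assume one of the following:
\begin{enumerate}
\item[(a)] $k=1$;
\item[(b)] $\Omega=\Pi^*(\alpha)\wedge\beta$, with $\alpha$ a smooth closed $(k,k)$-form on $M$ and $\beta$ a smooth closed $(1,1)$-form on $X$;
\item[(c)] the family is algebraic and $\Omega\wedge\omega$ is exact on some fiber $X_\lambda$.
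\end{enumerate}
Then there is a number $\ell_\Omega$, depending only on the de Rham class of $\Omega$, with the following property. For every compact subset of $X$ there is $C>0$ such that
$$\Big|\Big\langle \frac1{nd^{kn}}(\hF^n)^*(\Omega)-\ell_\Omega\Rc,\Phi\Big\rangle\Big|\leq \frac Cn\|\Phi\|_{C^4}$$
for all $n\geq1$ and all test forms $\Phi$ supported in that set. Moreover $\ell_{\Omega_0}=1$, and for $\Omega=\Omega_0$ the error is not $o(1/n)$, whatever the family.
\end{theorem}

So for families of rational maps there is no hypothesis on the family, on the parameter space or on the form. Case (b) applies to every family in every dimension.

Our second result concerns the quadratic family $p_c(z)=z^2+c$ in the compact model of \cite{BD}. Here $F(c,z)=(c,p_c(z))$ is viewed as a rational map of $\P^2$, and $\hF$ as a rational map of $Y:=\P\T\P^2$. We keep the letter $\Pi$ for the projection $Y\to\P^2$. The manifolds $X$ and $Y$ share the open set $U:=\Pi^{-1}(\C^2)$, in which $\Rc$ has compact support. Our $\Rc$ is one half of the current used in \cite{BD}. For a closed $(2,2)$-current $S$ on $Y$, let $\ell_S$ be the degree of $\Pi_*(S)$.

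If $S$ is positive, choose smooth positive closed forms $S^{(i)}\to S$ whose supports eventually lie in any given neighbourhood of $\supp(S)$. Convolution on ${\rm PGL}(3,\C)$ provides such forms. We let $(\hF^n)^*(S)$ be \emph{any} limit value of $(\hF^n)^*(S^{(i)})$ as $i\to\infty$. Denote by $I_n$ the set of points of $Y$ with infinitely many preimages under the graph of $\hF^n$. When $\supp(S)\cap I_n=\varnothing$, the limit is unique and is the pull-back used in \cite{BD}, see \cite{DS2}.

Write the points of $\C^2$ as $[c:z:1]$. Put $o_1:=[0:1:0]$ and $o_2:=[1:1:0]$. Let $\widehat D_\infty\subset Y$ be the curve of directions tangent to the line at infinity, and set
$$\Sigma:=\Pi^{-1}(o_1)\cup\Pi^{-1}(o_2)\cup\widehat D_\infty.$$

\begin{theorem}\label{t:quad}
For the quadratic family, the following properties hold on $Y$.
\begin{enumerate}
\item[(1)] If $\Omega$ is a smooth closed $(2,2)$-form, then $\frac1{n2^n}(\hF^n)^*(\Omega)=\ell_\Omega\Rc+O(1/n)$ in the norm dual to $C^4(Y)$.
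\item[(2)] If $S$ is a positive closed $(2,2)$-current whose support is disjoint from $\Sigma$, then
$$\lim_{n\to\infty}\frac1{n2^n}(\hF^n)^*(S)=\ell_S\Rc.$$
\end{enumerate}
\end{theorem}

Part (1) is the main theorem of \cite{BD} with a rate. Part (2) solves \cite[Problem 1]{BD}. It applies to every curve avoiding the three rational curves of $\Sigma$, so to generic curves as predicted there. We will see that $\Sigma\subset I_1$. Hence the convergence holds for every current whose pull-backs are defined in the sense of \cite{BD}. None of the three curves can be omitted, see Remark \ref{r:sharp}.

For $k\geq2$, our results do not cover all closed forms. The following question remains open.

\begin{problem}
For $k\geq2$, describe the behaviour of $\frac1{nd^{kn}}(\hF^n)^*(\Omega)$ for an arbitrary smooth closed $(k+1,k+1)$-form $\Omega$ on $X$.
\end{problem}

We now outline the method. The proof in \cite{BD} counts vertical tangencies and uses the extremal property of equilibrium measures of plane compact sets. That property is not available in a general family. We prove instead that
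$$\log\|\wedge^kDF^n\|\cdot d^{-kn}(F^n)^*(\omega^k)=nL\,T^k+O(1)$$
as currents, and we apply $\ddc$. On each fiber of $\pi$, the leading term is what the ergodic theorem suggests. The difficulty is that these fibers do not control the trace measure of the currents. We show that, outside a set of exponentially small trace measure, the $j$-th increment of the logarithm is close to the logarithm of the Jacobian at time $j$. We then sum the increments using a mixing estimate for the trace measure.

Several earlier works are related to this approach. Expansion with respect to trace measures was studied by Dujardin \cite{Du} for Green currents, and by De Th\'elin, Gauthier and Vigny \cite{DGV} for bifurcation currents. Lemma \ref{l:gap} is in the spirit of these papers. Proposition \ref{p:mix} is an analogue of De Th\'elin's exponential mixing of the bifurcation measure \cite{DT}, and it uses a Cauchy--Schwarz argument that is classical for Green currents \cite{Si}. Ji and Xie \cite{JX} recently showed, for one-parameter algebraic families, that bifurcations force the genus of generic dynatomic and preimage curves to grow faster than their degree. This is another form of the concentration of curvature described in \cite{BD}. Finally, the proof of Theorem \ref{t:quad} uses the cohomological computations and an invariance argument from \cite{BD}, and a lemma of Buff and Gauthier \cite{BG}.

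\medskip\noindent
{\bf Notation.} We set $\ddc:=\frac i\pi\partial\overline\partial$ and normalize $\int_{\P^k}\omega^k=1$. Pull-backs by $\pi$, by $\Pi$ and by $M\to\P^k$ are often omitted. If $\Omega$ is smooth, then $(\hF^n)^*(\Omega)$ is the $L^1_\loc$ form which equals the usual pull-back where $\hF^n$ is holomorphic. This operation commutes with $\ddc$. Cohomology classes are written $\{\cdot\}$.

Theorem \ref{t:main} is local over $\Lambda$. In its proof, $\Lambda$ is therefore a ball of $\C^m$ and the family is defined near $\overline\Lambda$. We use the metrics $\omega_\Lambda:=\ddc\|\lambda\|^2$ and $\omega_M:=\omega_\Lambda+\omega$, the volume form $\vol:=\omega_M^{m+k}$, and the form $\theta$ induced by $\omega_M$. The letter $K$ denotes the preimage in $M$ of an arbitrary compact subset of $\Lambda$, and test forms are supported over $K$. We fix a smooth function $\chi\geq0$ with compact support in $\Lambda$ which equals $1$ on $\pi(K)$.

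The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the family and on $K$. They do not depend on the numbers of iterates or on the test form. The same holds for $\delta\in(0,1)$, which may increase from line to line.

\section{Properties of Green currents and differentials}\label{s:Green}

Put $T_n:=d^{-n}(F^n)^*\omega$ and $T_\infty:=T$. We have $T_1=\omega+\ddc g_1$ with $g_1$ smooth. Hence $T_n=\omega+\ddc g_n$ with $g_n:=\sum_{i<n}d^{-i}g_1\circ F^i$. For $l\leq n\leq\infty$ we get
\begin{equation}\label{e:diff}
T_n^k-T_l^k=\ddc\big((g_n-g_l)Q\big),\qquad Q:=\sum_{i=0}^{k-1}T_n^i\wedge T_l^{k-1-i},\qquad |g_n-g_l|\lesssim d^{-l}.
\end{equation}

We will use the Chern--Levine--Nirenberg (CLN) inequalities in the following form \cite[Ch.~III]{Dem}. Let $R_1,\dots,R_q$ be positive closed $(1,1)$-currents with potentials bounded by $N_1,\dots,N_q$ on the charts of a fixed cover. Then the trace measure of $R_1\wedge\dots\wedge R_q$ has mass $O(N_1\cdots N_q)$ on $K$. The same bound holds for the integral of $|v|$ on $K$ against this measure, when $v$ ranges over an $L^1_\loc$-bounded family of $C\omega_M$-p.s.h. functions. In particular, the measures
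$$\sigma_n:=T_n^k\wedge\omega_M^m$$
have bounded mass on $K$.

Let $J(\lambda,z)$ be the modulus of the complex Jacobian of $f_\lambda$ at $z$ for the metric $\omega$. Thus $J^2$ is smooth and $L(\lambda)=\int\log J\,d\mu_\lambda$. Let $N_{i,n}$ be the Hilbert--Schmidt norm of $\wedge^iDF^n$, with $N_{0,n}:=1$. Here $DF^n$ is the full differential on $M$. Define
$$u_n:=\log N_{k,n},\qquad a_n:=\frac12\log\sum_{i=0}^kN_{i,n}^2,\qquad b_n:=\frac12\log\sum_{i=0}^{k-1}N_{i,n}^2 .$$
The functions $a_n$ and $b_n$ are smooth, and
\begin{equation}\label{e:basic}
0\leq b_n\leq a_n\lesssim n+1,\qquad \sigma_n\lesssim d^{-kn}e^{2u_n}\vol.
\end{equation}
By the chain rule we can fix $A>1$, and then $\epsilon>0$, such that on $\overline M$
$$J^2\leq N_{k,1}^2\leq A,\qquad \|T_r^k\|_{C^2}\lesssim A^r\ \text{ for } r\geq0,\qquad A^\epsilon\leq d^{1/4}.$$

\begin{lemma}\label{l:ab}
The following estimates hold.
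\begin{enumerate}
\item[(1)] $\int_Ke^{2a_n}\vol\lesssim d^{kn}$ and $\int_Ke^{2b_n}\vol\lesssim d^{(k-1)n}$.
\item[(2)] If $t_0,\dots,t_k\geq0$ are not all zero, then $\ddc\log\sum t_iN_{i,n}^2\geq-C(\omega_M+d^nT_n)$, with $C$ independent of the $t_i$.
\item[(3)] $|e^{a_{n+1}-a_n}-J\circ F^n|\lesssim e^{b_n-a_n}$.
\end{enumerate}
\end{lemma}

\proof
(1) The form $N_{i,n}^2\vol$ is a constant multiple of $(F^n)^*(\omega_M^i)\wedge\omega_M^{m+k-i}$. Since $(F^n)^*\omega_M=\omega_\Lambda+d^nT_n$, its mass on $K$ is $O(d^{in})$ by CLN.

(2) The sum is the squared norm of a holomorphic section of the Hermitian bundle $\bigoplus_i{\rm Hom}\big(\wedge^i\T M,(F^n)^*\wedge^i\T M\big)$. The curvature of this bundle is bounded, in the sense of Griffiths, by a constant times $\omega_M+(F^n)^*\omega_M$. This gives the inequality.

(3) Fix $x$ and put $y:=F^n(x)$. Write $\wedge^kDF^n_x=w'+w''$, where $w'$ takes values in the line $\wedge^k\T_y\P^k$ and $w''$ in its orthogonal complement. Use orthonormal frames adapted to the product $\Lambda\times\P^k$. Each entry of $w''$ is a minor of order $k$ containing a row $(F^n)^*d\lambda_i=d\lambda_i$. So it is zero or, up to sign, a minor of order $k-1$. Hence $\|w''\|\lesssim e^{b_n}$.

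On the line $\wedge^k\T_y\P^k$, the map $\wedge^kDF_y$ multiplies norms by $J(y)$. It follows that $|e^{u_{n+1}}-J(y)e^{u_n}|\lesssim e^{b_n}$. We also have $0\leq e^{a_n}-e^{u_n}\leq e^{b_n}$ and $e^{b_{n+1}}\lesssim e^{b_n}$. Thus $|e^{a_{n+1}}-J(y)e^{a_n}|\lesssim e^{b_n}$, and we divide by $e^{a_n}$.
\endproof

For $0\leq r\leq\infty$, let $\mu_{r,\lambda}$ be the restriction of $T_r^k$ to $\{\lambda\}\times\P^k$. It is a probability measure, and $\mu_{\infty,\lambda}=\mu_\lambda$. For a function $\psi$ on $M$ set
$$\psi^{[r]}(\lambda):=\int\psi(\lambda,\cdot)\,d\mu_{r,\lambda}.$$
Suppose that $\psi$ is smooth and $\ddc\psi\geq-N\omega$ on each fiber. With $Q$ as in \eqref{e:diff}, the measure $Q\wedge\ddc\psi$ has total variation at most $2kN$ on each fiber. Integration by parts gives
\begin{equation}\label{e:fiber}
|\psi^{[r]}-\psi^{[l]}|\lesssim Nd^{-l}\qquad\text{for } l\leq r\leq\infty.
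\end{equation}

\begin{lemma}\label{l:Jac}
For $0\leq t\leq1$ put $\psi_t:=\frac12\log(J^2+t^2)$. There is $\tau>0$ such that, for $1\leq r\leq\infty$,
$$0\leq\psi_t^{[r]}-\psi_0^{[r]}\lesssim t^\tau\qquad\text{and}\qquad|\psi_0^{[r]}-L|\lesssim d^{-r}.$$
\end{lemma}

\proof
The argument of Lemma \ref{l:ab}(2) gives $\ddc\psi_t\geq-C\omega$ on fibers, uniformly in $t$. So \eqref{e:fiber} holds for $\psi_t$ with $N=C$, and for $\psi_0$ by monotone convergence. As $L=\psi_0^{[\infty]}$, the second estimate follows.

For $1\leq l<\infty$ we have $\mu_{l,\lambda}=d^{-kl}\prod_{i<l}(J\circ F^i)^2\,\omega^k\leq A^lJ^2\omega^k$. We also have $J^2(\psi_t-\psi_0)\leq t^2/2$. Hence $\psi_t^{[l]}-\psi_0^{[l]}\leq A^lt^2$. Using this directly when $r\leq l$, and with \eqref{e:fiber} when $r>l$, we obtain
$$\psi_t^{[r]}-\psi_0^{[r]}\lesssim A^lt^2+d^{-l}\qquad\text{for all } r,l\geq1.$$
For $t>0$, we conclude by taking the least $l\geq1$ with $A^l\geq1/t$.
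\endproof

\section{Potential theoretic estimates}\label{s:pot}

The goal of this section is Proposition \ref{p:key}. The test forms $\Phi$ are here of bidegree $(m,m)$ on $M$. The first lemma says that a function which depends on $j$ iterates hardly distinguishes $T_n^k$ from $T_l^k$ when $l-j$ is large.

\begin{lemma}\label{l:compare}
Let $0\leq j\leq l\leq n\leq\infty$ with $l$ finite. Let $\varphi$ be a smooth real function on $M$ with $|\varphi|\leq N$ and $\ddc\varphi\geq-N(\omega_M+d^jT_j)$. Then
$$|\langle\varphi\,(T_n^k-T_l^k),\Phi\rangle|\lesssim Nd^{j-l}\|\Phi\|_{C^2}.$$
\end{lemma}

\proof
We may take $N=1$. By \eqref{e:diff}, the pairing equals $\int(g_n-g_l)\,Q\wedge\ddc(\varphi\Phi)$. Put $\Theta:=\omega_M+d^jT_j$. We have
$$\Theta+\ddc\varphi\geq0\qquad\text{and}\qquad 0\leq\frac{2i}\pi\partial\varphi\wedge\overline\partial\varphi\leq4\Theta+\ddc(1+\varphi)^2.$$
The forms $\Theta$, $\Theta+\ddc\varphi$ and $4\Theta+\ddc(1+\varphi)^2$ are positive and closed, with local potentials of size $O(d^j)$. By CLN, the currents $Q\wedge\ddc\varphi$ and $Q\wedge i\partial\varphi\wedge\overline\partial\varphi$ have mass $O(d^j)$ on $K$, while $Q$ has bounded mass. Expand $\ddc(\varphi\Phi)$ and apply the Cauchy--Schwarz inequality to the two mixed terms. We find that $Q\wedge\ddc(\varphi\Phi)$ has total variation $O(d^j\|\Phi\|_{C^2})$. The lemma follows because $|g_n-g_l|\lesssim d^{-l}$.
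\endproof

Next we show that the error in Lemma \ref{l:ab}(3) is small at most points.

\begin{lemma}\label{l:gap}
Let $E_j:=\{e^{b_j-a_j}\geq d^{-j/4}\}$. Then $\sigma_n(K\cap E_j)\lesssim\delta^j$ for $0\leq j\leq n$.
\end{lemma}

\proof
Consider the smooth function
$$\varphi:=\log\big(1+d^{j/2}e^{2b_j-2a_j}\big)=\log\big(e^{2a_j}+d^{j/2}e^{2b_j}\big)-2a_j.$$
It is positive, and at least $\log2$ on $E_j$. Put $l:=\min(n,j+\lfloor\epsilon j\rfloor)$. By \eqref{e:basic} and the chain rule, $\sigma_l\lesssim A^{l-j}d^{-kj}e^{2a_j}\vol$. Using $\log(1+x)\leq x$ and Lemma \ref{l:ab}(1), we get
$$\int\chi\varphi\,d\sigma_l\lesssim A^{\epsilon j}d^{-kj}d^{j/2}\int\chi e^{2b_j}\vol\lesssim d^{-j/4}.$$
This suffices if $l=n$. Otherwise, by \eqref{e:basic} and Lemma \ref{l:ab}(2), $\varphi$ is a difference of two functions to which Lemma \ref{l:compare} applies with $N=C(j+1)$. Taking $\Phi=\chi\omega_M^m$ gives
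$$\int\chi\varphi\,d\sigma_n\lesssim d^{-j/4}+(j+1)d^{-\epsilon j},$$
as required.
\endproof

The following mixing property is relative to the parameter space.

\begin{proposition}\label{p:mix}
For every smooth real function $\psi$ on $\overline M$ and all $0\leq j\leq n$,
$$\big|\big\langle(\psi\circ F^j)\,T_n^k-\psi^{[n-j]}\,T^k,\Phi\big\rangle\big|\lesssim\delta^j\|\psi\|_{C^2}\|\Phi\|_{C^2}.$$
\end{proposition}

\proof
Assume that both norms equal $1$, and put $r:=\min(n-j,\lfloor\epsilon j\rfloor)$. We compare the values at $\Phi$ of consecutive currents in the list
$$(\psi\circ F^j)T_n^k,\qquad(\psi\circ F^j)T_{j+r}^k,\qquad\psi^{[r]}T_j^k,\qquad\psi^{[r]}T^k,\qquad\psi^{[n-j]}T^k.$$
The first and the fourth differences vanish if $r=n-j$. Otherwise they are $O(d^{-\epsilon j})$, by Lemma \ref{l:compare} with $\varphi=\psi\circ F^j$ and by \eqref{e:fiber} respectively. For the third, apply \eqref{e:diff} to the test form $\psi^{[r]}\Phi$, whose $C^2$ norm is $O(A^r)$. This gives $O(A^rd^{-j})$.

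The second difference is the value at $\Phi$ of $d^{-kj}(F^j)^*\alpha$, where
$$\alpha:=\psi T_r^k-\psi^{[r]}\omega^k.$$
We have $\|\alpha\|_{C^1}\lesssim A^r$, and the restriction $\alpha_\lambda$ of $\alpha$ to each fiber has integral zero. Let $\gamma_\lambda$ be the solution of $d\gamma_\lambda=\alpha_\lambda$ on $\P^k$ given by Hodge theory. It is obtained from $\alpha_\lambda$ by a fixed linear operator with integrable kernel. This operator is bounded for the uniform norm and commutes with derivatives in $\lambda$. So the $\gamma_\lambda$ define a smooth $(2k-1)$-form $\gamma$ on the product $M$, and $\alpha':=\alpha-d\gamma$ satisfies
$$\|\gamma\|_\infty+\|\alpha'\|_\infty\lesssim A^r.$$

The restriction of $\alpha'$ to each fiber is zero. Thus every monomial of $\gamma$ or $\alpha'$ has a bidegree $(p,q)$ in the variable $z$ with $p,q\leq k$ and $\min(p,q)\leq k-1$. The map $F$ preserves $d\lambda_i$ and $d\overline\lambda_i$. Hence, pointwise,
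$$|(F^j)^*\gamma|+|(F^j)^*\alpha'|\lesssim A^re^{a_j+b_j}.$$
By Cauchy--Schwarz and Lemma \ref{l:ab}(1), $\int_Ke^{a_j+b_j}\vol\lesssim d^{(k-1/2)j}$. Stokes' formula now yields
$$|\langle d^{-kj}(F^j)^*\alpha,\Phi\rangle|\leq d^{-kj}\big(|\langle(F^j)^*\gamma,d\Phi\rangle|+|\langle(F^j)^*\alpha',\Phi\rangle|\big)\lesssim A^rd^{-j/2}.$$
Since $A^r\leq d^{j/4}$, all four differences decay exponentially in $j$.
\endproof

\begin{proposition}\label{p:key}
For all $n\geq1$ we have $|\langle u_nT_n^k-nL\,T^k,\Phi\rangle|\lesssim\|\Phi\|_{C^2}$.
\end{proposition}

\proof
Assume $\|\Phi\|_{C^2}=1$. We have $0\leq a_n-u_n\leq\frac12e^{2b_n-2u_n}$. By \eqref{e:basic} and Lemma \ref{l:ab}(1),
$$\int_K(a_n-u_n)\,d\sigma_n\lesssim d^{-kn}\int_Ke^{2b_n}\vol\lesssim d^{-n}.$$
So we may replace $u_n$ by $a_n$. As $a_0$ is constant, the proposition follows by summing over $j$ the estimate
\begin{equation}\label{e:incr}
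|\langle(a_{j+1}-a_j)T_n^k-L\,T^k,\Phi\rangle|\lesssim\delta^j+d^{j-n}\qquad\text{for }0\leq j\leq n-1,
\end{equation}
which we now prove.

Let $\delta_0$ be the rate in Proposition \ref{p:mix}. Choose $0<\eta\leq1/8$ with $\delta_0d^{8\eta}<1$. Put $s:=d^{-\eta j}$, $t:=s^2$ and
$$\Delta_j:=a_{j+1}-a_j-\psi_t\circ F^j.$$

\medskip\noindent
{\bf Claim.} We have $\int_K|\Delta_j|\,d\sigma_n\lesssim\delta^j$.

\medskip
Let $E_j':=\{J\circ F^j<s\}$ and $\psi:=s^2/(J^2+s^2)$. Then $\psi\circ F^j\geq1/2$ on $E_j'$ and $\|\psi\|_{C^2}\lesssim s^{-4}$. The inequality $x/(1+x)\leq\log(1+x)$ gives $\psi\leq2(\psi_s-\psi_0)$. Since $n-j\geq1$, Lemma \ref{l:Jac} implies $\psi^{[n-j]}\lesssim s^\tau$. By Proposition \ref{p:mix} with the test form $\chi\omega_M^m$,
$$\sigma_n(K\cap E_j')\lesssim s^\tau+\delta_0^js^{-4}.$$
Together with Lemma \ref{l:gap}, this shows that $K\cap(E_j\cup E_j')$ has exponentially small measure. Since $|\Delta_j|\lesssim j+1$ everywhere, this set contributes $O(\delta^j)$ to the integral.

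Outside $E_j\cup E_j'$, Lemma \ref{l:ab}(3) and the definition of $\psi_t$ give
$$\frac{e^{a_{j+1}-a_j}}{J\circ F^j}=1+O(d^{-j/4}s^{-1})\qquad\text{and}\qquad0\leq(\psi_t-\psi_0)\circ F^j\leq s^2/2.$$
So $|\Delta_j|\lesssim d^{-j/8}+s^2$ there when $j$ is large. For bounded $j$ the bound $|\Delta_j|\lesssim j+1$ is enough. The claim is proved.

\medskip
By the claim, we may replace $a_{j+1}-a_j$ by $\psi_t\circ F^j$ in \eqref{e:incr}. Since $\|\psi_t\|_{C^2}\lesssim t^{-4}=d^{8\eta j}$, Proposition \ref{p:mix} gives
$$|\langle(\psi_t\circ F^j)T_n^k-\psi_t^{[n-j]}T^k,\Phi\rangle|\lesssim(\delta_0d^{8\eta})^j.$$
Finally, $|\psi_t^{[n-j]}-L|\lesssim t^\tau+d^{j-n}$ by Lemma \ref{l:Jac}. This proves \eqref{e:incr}.
\endproof

\section{Cohomological reductions}\label{s:coh}

We now work on $X$ and reduce Theorem \ref{t:main} to the case $\Omega=\Omega_0$. Over the ball $\Lambda$ we have $X=\Lambda\times X_0$, where $X_0$ is the bundle of $k$-planes in $\C^m\oplus\T\P^k$. The fibers of $\Pi$ are Grassmannians of dimension $km$, on which $\theta$ is the Pl\"ucker form. Fix $A_0>0$ such that $\omega_X:=\theta+A_0\omega_M$ is K\"ahler.

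\smallskip\noindent
{\bf Action on forms of lower degree.}
For a $k$-plane $P\subset\T_xM$, let $\xi_P$ be a unit vector of $\wedge^kP$, and put
$$\widehat u_n(x,P):=\log\|\wedge^kDF_x^n(\xi_P)\|.$$

\begin{lemma}\label{l:theta}
We have $(\hF^n)^*\theta=\theta+\ddc\widehat u_n$ as currents. Moreover, whenever $u_n(x)$ is finite,
$$\int_{\Pi^{-1}(x)}|\widehat u_n-u_n(x)|\,\theta^{km}\lesssim1.$$
\end{lemma}

\proof
Locally $\theta=\ddc\log\|\xi\|$, where $\xi$ is a holomorphic frame of the determinant of the tautological bundle. So the identity holds outside the analytic set $\{P\cap\ker DF_x^n\neq0\}$, which lies over the critical hypersurface of $F^n$. As $F^n$ is finite, its restriction to this hypersurface is generically an immersion. At a generic point of each component, $\ker DF_x^n$ is thus a line, and a generic $P$ does not contain it. The analytic set therefore has codimension at least $2$. Since $\widehat u_n$ is quasi-p.s.h., $\ddc\widehat u_n$ has no mass on it. This proves the identity.

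On $\Pi^{-1}(x)$, the function $\widehat u_n-u_n(x)$ is $\theta$-p.s.h. and non-positive. Its maximum is at least $-\frac12\log\binom{m+k}k$, because $\wedge^k\T_xM$ has an orthonormal basis of decomposable vectors. Such functions form a bounded set in $L^1$ of the Grassmannian.
\endproof

\begin{lemma}\label{l:mass}
The mass of $(\hF^n)^*(\omega_M^{k-1}\wedge\omega_X)$ on $\Pi^{-1}(K)$ is $O(d^{kn})$. If the family is the restriction of an algebraic family to an open ball, the same holds for $(\hF^n)^*(\omega_X^k)$.
\end{lemma}

\proof
Put $Q_n:=(F^n)^*(\omega_M^{k-1})$. By Lemma \ref{l:theta}, the first current equals
$$Q_n\wedge\big(\theta+A_0(F^n)^*\omega_M+\ddc\widehat u_n\big).$$
It is positive, so it is enough to test it against $\chi\omega_X^{\dim X-k}$. The first two terms give $O(d^{kn})$ by CLN. After integration by parts, Lemma \ref{l:theta} bounds the third by a constant times
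\begin{equation}\label{e:third}
\int_{\pi^{-1}(\supp\,\chi)}(1+|u_n|)\,Q_n\wedge\omega_M^{m+1}.
\end{equation}
By Lemma \ref{l:ab}(2), the functions $v_n:=d^{-n}u_n+Cg_n$ are $2C\omega_M$-p.s.h. for a suitable $C$. They are uniformly bounded above. Their maxima on each fiber of $\pi$ are bounded below, since $e^{2u_n}$ dominates the squared Jacobian of $f_\lambda^n$, whose mean is $d^{kn}$. So $(v_n)$ is bounded in $L^1_\loc$. By CLN, the integral \eqref{e:third} is $O(d^nd^{(k-1)n})$.

Suppose now that the family is algebraic. Let $\overline X$ be a smooth projective compactification of the bundle of $k$-planes over the whole parameter variety, with a K\"ahler form $\omega'$. Set
$$\deg_q(n):=\int_{\overline X}(\hF^n)^*(\omega'^q)\wedge\omega'^{\,\dim X-q}.$$
The variety $\overline X$ is birational to the product of the parameter variety, $\P^k$ and a Grassmannian. On this product, $\hF^n$ is given by rational functions of degree $O(d^n)$. Indeed, the coefficients of $f_\lambda^n$ are polynomials of degree $O(d^n)$ in those of $f_\lambda$, and the action on Pl\"ucker coordinates is given by minors of $DF^n$.

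Degree growth is a birational invariant up to a multiplicative constant \cite{DS1}, so $\deg_1(n)\lesssim d^n$. By the Khovanskii--Teissier inequalities, $q\mapsto\log\deg_q(n)$ is concave. Hence $\deg_k(n)\lesssim d^{kn}$. The result follows because $\omega_X$ and $\omega'$ are comparable on the invariant compact set $\Pi^{-1}(K)$.
\endproof

\smallskip\noindent
{\bf Cohomology of $X$.}
By the Leray--Hirsch theorem, $H^*(X_0,\C)$ is a free module over $\C[\omega]/(\omega^{k+1})$. It has a homogeneous basis of algebraic classes in which $\{\theta\}$ is the only element of degree $2$. In particular, $H^{p,q}(X_0)=0$ for $p\neq q$.

\begin{lemma}\label{l:ddc}
A smooth exact $(p,p)$-form on $M$ or on $X$, with $p\geq1$, is the $\ddc$ of a smooth $(p-1,p-1)$-form.
\end{lemma}

\proof
The manifold is $\Lambda\times Z$ with $Z=\P^k$ or $X_0$. By the K\"unneth formula, its Dolbeault group of bidegree $(r,s)$ is the sum over $i\geq0$ of the tensor products of $H^{r-i,s}(Z)$ with the space of holomorphic $i$-forms on $\Lambda$. So it vanishes when $r<s$.

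Write the form as $d\gamma$ with $\gamma=\sum_{r+s=2p-1}\gamma^{r,s}$. We remove the components with $r=0,\dots,p-2$ in turn. At each step $\gamma^{r,s}$ is $\overline\partial$-closed, hence equal to some $\overline\partial\xi$, and we replace $\gamma$ by $\gamma-d\xi$. The conjugate procedure removes the components with $s\leq p-2$. Then $\gamma^{p-1,p}$ is $\overline\partial$-closed and $\gamma^{p,p-1}$ is $\partial$-closed. Thus $\gamma=\overline\partial\xi+\partial\xi'$ and $d\gamma=\partial\overline\partial(\xi-\xi')$.
\endproof

When $k=1$, choose a line $\C e\subset\C^m$ and let $W\subset X_\lambda$ be the surface $\P(\C e\oplus\T\P^1)$. Its homology class is independent of $\lambda$ and $e$, and $\int_W\Omega_0=1$. If $m=1$, then $\{\Omega_0\}$ spans $H^4(X,\C)$. If $m\geq2$, this group has dimension $2$ and we need a second form.

\begin{lemma}\label{l:Omega1}
Assume $k=1$ and $m\geq2$. There is a smooth closed $(2,2)$-form $\Omega_1$ on $X$ such that $\{\Omega_1\}\neq0$, $\int_W\Omega_1=0$ and
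$$|\langle(\hF^n)^*\Omega_1,\Phi\rangle|\lesssim d^n\|\Phi\|_{C^2}.$$
\end{lemma}

\proof
Write tangent vectors as $v=(v',v'')\in\C^m\oplus\T\P^1$. The submanifold $V:=\{v'=0\}$ of $X$ is disjoint from the hypersurface $H:=\{v''=0\}$. Let $\chi_0$ be a smooth function on $X_0$ equal to $1$ near $H$ and to $0$ near $V$. By the Poincar\'e--Lelong formula,
$$\beta:=[H]-\ddc\big(\chi_0\log(\|v''\|/\|v\|)\big)$$
is a smooth closed form which vanishes near $V$. The form $\kappa:=\ddc\log\|v'\|$ is smooth outside $V$ and invariant under $\hF$. Put $\Omega_1:=\beta\wedge\kappa$. This smooth form has integral $1$ on a projective plane in a fiber of $\Pi$. It vanishes on $W$, since $\kappa$ vanishes on $W\setminus V$.

By Lemma \ref{l:ddc}, $\beta=\theta+q\omega+\ddc\phi$ with $q$ constant and $\phi$ smooth. Let $\widetilde X$ be the blow-up of $X$ along $V$, on which $\kappa$ extends smoothly. The poles of $\widehat u_n$ form a proper analytic subset of $V$, so they have codimension at least $2$ in $\widetilde X$. As in Lemma \ref{l:theta}, we obtain on $\widetilde X$
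$$(\hF^n)^*\Omega_1=\big(\theta+qd^nT_n+\ddc(\widehat u_n+\phi\circ\hF^n)\big)\wedge\kappa.$$
The term containing $T_n$ has mass $O(d^n)$ over $K$, because $\widetilde X\to M$ is a proper submersion. Since $\log(\|v'\|/\|v\|)\leq\widehat u_n\leq Cn$, the $L^1$ norm of $\widehat u_n$ on $\widetilde X$ is $O(n)$. An integration by parts gives the estimate.
\endproof

\begin{proposition}\label{p:reduce}
Let $\Omega$ be as in Theorem \ref{t:main}. If $k=1$, put $\ell_\Omega:=\int_W\Omega$. If $k\geq2$, there is a unique $\ell_\Omega$ such that $\{\Omega\}=\ell_\Omega\{\Omega_0\}$ on the fibers $X_\lambda$. In both cases,
$$|\langle(\hF^n)^*(\Omega-\ell_\Omega\Omega_0),\Phi\rangle|\lesssim d^{kn}\|\Phi\|_{C^2},$$
with a constant that also depends on $\Omega$.
\end{proposition}

\proof
Suppose that $\Gamma$ is a smooth $(k,k)$-form whose real and imaginary parts lie between $-C\Xi$ and $C\Xi$ over $K$, where $\Xi$ is a form covered by Lemma \ref{l:mass}. Then $(\hF^n)^*\Gamma$ has mass $O(d^{kn})$ over $K$. So $\ddc\Gamma$ satisfies the required estimate. We now use Lemma \ref{l:ddc} in each of the three cases.

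(a) We can write $\Omega=\ell_\Omega\Omega_0+\ell'\Omega_1+\ddc\Gamma$, where the middle term is absent if $m=1$. We take $\Xi=\omega_X$ and apply Lemma \ref{l:Omega1}.

(b) Write $\alpha=p\,\omega^k+\ddc\gamma$ and $\beta=q\theta+q'\omega+\ddc\phi$ with constants $p,q,q'$. Since $\omega^{k+1}=0$,
$$\Omega=pq\,\Omega_0+\ddc\Gamma,\qquad\Gamma:=\gamma\wedge(q\theta+q'\omega)+\phi\,\alpha.$$
So $\ell_\Omega=pq$, and we can take $\Xi=\omega_M^{k-1}\wedge\omega_X$.

(c) As the parameter space is connected, $\Omega\wedge\omega$ is exact on every fiber. The annihilator of $\{\omega\}$ in the free module $H^*(X_0,\C)$ consists of the multiples of $\{\omega^k\}$. In degree $2k+2$ it is the line spanned by $\{\Omega_0\}$. Hence $\Omega=\ell_\Omega\Omega_0+\ddc\Gamma$, and we take $\Xi=\omega_X^k$.
\endproof

\section{Proof of the main results}\label{s:proof}

\proof[{\bf End of the proof of Theorem \ref{t:main}}]
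By connectedness, the number $\ell_\Omega$ of Proposition \ref{p:reduce} is the same for all balls of the original parameter space. A partition of unity allows us to work over one ball, and that proposition reduces us to $\Omega=\Omega_0$. By Lemma \ref{l:theta},
\begin{equation}\label{e:final}
d^{-kn}(\hF^n)^*\Omega_0=T_n^k\wedge\theta+\ddc\big((\widehat u_n-u_n)T_n^k\big)+\Pi^*\ddc(u_nT_n^k).
\end{equation}
The forms $T_n^k\wedge\theta$ and $(\widehat u_n-u_n)T_n^k$ have bounded mass over $K$, the latter by the second part of Lemma \ref{l:theta}. Apply Proposition \ref{p:key} to the test form $\ddc\Pi_*\Phi$. It shows that the value of the last term at $\Phi$ is $n\langle\Rc,\Phi\rangle+O(\|\Phi\|_{C^4})$. Dividing by $n$ gives the estimate.

For the optimality, take $\Phi:=\chi\,\omega_\Lambda^m\wedge\theta^{km-1}$. We have $\Pi_*\Phi=0$ for degree reasons, so $\langle\Rc,\Phi\rangle=0$. The form $\Phi$ is closed. Hence, for any choice of the Chern form in $\Omega_0$, identity \eqref{e:final} gives
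$$\Big\langle\frac1{nd^{kn}}(\hF^n)^*\Omega_0,\Phi\Big\rangle=\frac1n\int_X\chi\,\omega_\Lambda^m\wedge T_n^k\wedge\theta^{km}=\frac1n\int_{\Pi^{-1}(x)}\theta^{km}\int_\Lambda\chi\,\omega_\Lambda^m.$$
This is a positive constant divided by $n$.
\endproof

\smallskip\noindent
{\bf The quadratic family.}
From now on $F(c,z)=(c,z^2+c)$. We write the points of $U=\C^2\times\P^1$ as $(c,z,[v])$ with $v=(v_1,v_2)$, and we fix a K\"ahler form $\omega_Y$ on $Y$. Let $\Man$ be the Mandelbrot set and $G(c):=\lim2^{-n}\log^+|p_c^n(0)|$. Then $L=\log2+G$, the measure $T_\bif$ has mass $1/2$, and
$$\Rc=\Pi^*(\mu)\qquad\text{with}\qquad\mu:=\int\mu_c\,dT_\bif(c).$$

We need three known results. The first is taken from \cite[Section 4]{BD}: see Lemma 4.2 there for (1), Lemmas 4.4 and 4.5 and the count in the proof of the latter for (2), and the proof of Proposition 4.8 for (3).

\begin{lemma}[Berteloot--Dinh]\label{l:BD}
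\begin{enumerate}
\item[(1)] The mass of $(\hF^n)^*\omega_Y$ is $O(2^n)$.
\item[(2)] For a smooth closed $(2,2)$-form $\Omega$ on $Y$, $\{(\hF^n)^*\Omega\}=\ell_\Omega n2^n\{\Rc\}+O(2^n\|\{\Omega\}\|)$.
\item[(3)] A positive closed current in the class $\{\Rc\}$ equals $\Pi^*(\nu)$ for a positive measure $\nu$ of mass $1/2$ on $\P^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Buff--Gauthier \cite[Lemma 2]{BG}}]\label{l:BG}
A subharmonic function on $\C$ which equals $G$ on $\C\setminus\Man$ equals $G$ on $\C$.
\end{lemma}

\begin{lemma}[Lyubich \cite{Ly}]\label{l:Ly}
If $c\neq0$ and $\phi$ is continuous on $\C$, then $2^{-n}\sum_{p_c^n(z)=w}\phi(z)$ tends to $\int\phi\,d\mu_c$ locally uniformly in $w\in\C$. Roots are counted with multiplicity.
\end{lemma}

\proof[{\bf Proof of Theorem \ref{t:quad}(1)}]
As in \cite{BD}, average over ${\rm PGL}(3,\C)$ the tangent lifts of the lines close to a line avoiding $o_1$. This gives a smooth positive closed form $\Omega'$ with $\ell_{\Omega'}=1$ which vanishes near $\Pi^{-1}(o_1)$. As $\dim H^{2,2}(Y,\C)=2$, we can write
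$$\Omega=\ell_\Omega\Omega'+\ell'\,\Pi^*(\omega_\FS^2)+\ddc\Gamma,$$
where $\omega_\FS$ is the Fubini--Study form of $\P^2$ and $\Gamma$ is smooth. The pull-backs of $\Pi^*(\omega_\FS^2)$ have mass $O(2^n)$, since $F^n$ has topological degree $2^n$. So do those of $\Gamma$, by Lemma \ref{l:BD}(1). It remains to treat $R_n:=\frac1{n2^n}(\hF^n)^*\Omega'$.

The form $\Omega'|_U$ extends by zero to a smooth closed form on $X$, with integral $1$ on each $X_c$. Theorem \ref{t:main} thus gives the estimate on compact subsets of $U$. Let $0\leq\zeta\leq1$ be smooth, compactly supported in $U$ and equal to $1$ near $\supp(\Rc)$. By this estimate and Lemma \ref{l:BD}(2),
$$\langle R_n,(1-\zeta)\omega_Y\rangle=\langle R_n-\Rc,\omega_Y\rangle-\langle R_n-\Rc,\zeta\omega_Y\rangle=O(1/n).$$
So the positive current $(1-\zeta)R_n$ has mass $O(1/n)$, and the result follows.
\endproof

For the second part we prove a statement which is uniform in the form.

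\begin{proposition}\label{p:unif}
Let $\Kc$ be a compact subset of $Y\setminus\Sigma$. Let $S_n$ be smooth positive closed $(2,2)$-forms of bounded mass, supported in $\Kc$, with $\ell_{S_n}=1$. Then $R_n:=\frac1{n2^n}(\hF^n)^*(S_n)$ converges to $\Rc$.
\end{proposition}

\proof
Since $\Kc$ avoids the three curves of $\Sigma$, there is $B\geq2$ such that every $(c,w,[v])\in\Kc\cap U$ satisfies
\begin{equation}\label{e:K}
|w|\leq B(1+|c|),\qquad\text{and}\qquad|w-c|\geq1,\ \ v_1\neq0\quad\text{if }|c|\geq B.
\end{equation}
The set $\{|z|\leq B(1+|c|)\}$ contains its preimage by $F$. So the first inequality also holds on $\supp(R_n)\cap U$. In particular, the projection $\rho:U\to\C$ to the parameter is proper on the supports of $S_n$ and $R_n$, uniformly in $n$. The restriction $S_{n,c}$ of $S_n$ to $\rho^{-1}(c)$ is a probability measure.

Let $\vartheta:=\ddc\log\|v\|$ on $U$, for the Euclidean norm. Consider the adjugate matrix of $DF^n$,
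$$B_n(c,z):=\begin{pmatrix}(p_c^n)'(z)&0\\-\partial_cp_c^n(z)&1\end{pmatrix},\qquad\text{and put}\quad H_n(c,w,[v]):=\sum_{p_c^n(z)=w}\log\frac{\|B_n(c,z)v\|}{\|v\|}.$$
The inverse branches of $\hF^n$ act on $[v]$ through $B_n$, and $\{B_nv=0\}$ has codimension $2$. Therefore the $L^1_\loc$ form $(\hF^n)_*\vartheta$ equals $2^n\vartheta+\ddc H_n$. A change of variables gives
\begin{equation}\label{e:proj}
\rho_*(R_n\wedge\vartheta)=\frac1n\rho_*(S_n\wedge\vartheta)+\ddc h_n,\qquad h_n(c):=\frac1{n2^n}\int H_n\,dS_{n,c}.
\end{equation}
The measures $\rho_*(S_n\wedge\vartheta)$ have locally bounded mass.

\medskip\noindent
{\bf Claim 1.} We have $\max(L-h_n,0)\to0$ in $L^1_\loc(\C)$.

\medskip
The chain rule gives
$$\sum_{p_c^n(z)=w}\log|(p_c^n)'(z)|=n2^n\log2+\sum_{j=1}^n2^{n-j}\log|p_c^j(0)-w|.$$
Since $\|B_nv\|\geq|(p_c^n)'(z)|\,|v_1|$, we deduce that
$$h_n\geq\log2+\frac1n\sum_{j=1}^nq_{j,n}+\frac1nr_n,$$
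where
$$q_{j,n}(c):=2^{-j}\int\log|p_c^j(0)-w|\,dS_{n,c},\qquad r_n(c):=\int\log\frac{|v_1|}{\|v\|}\,dS_{n,c}.$$

We have $r_n\leq0$ and $\ddc r_n\geq-\rho_*(S_n\wedge\vartheta)$. By \eqref{e:K} and compactness, $r_n$ is uniformly bounded below on $\{B\leq|c|\leq2B\}$. On a large disc, add to $r_n$ the logarithmic potential of the restriction of $\rho_*(S_n\wedge\vartheta)$ to that disc. The compactness principle for subharmonic functions then shows that $(r_n)$ is bounded in $L^1_\loc$.

The $q_{j,n}$ are subharmonic and locally uniformly bounded above. For fixed $j$, they are non-negative outside a disc independent of $n$. This follows from \eqref{e:K}, directly when $j=1$, and because $p_c^j(0)$ has degree at least $2$ in $c$ when $j\geq2$. So for fixed $j$ they are bounded in $L^1_\loc$.

As $j\to\infty$, the $q_{j,n}$ tend to $G$ on compact subsets of $\C\setminus\Man$, uniformly in $n$. By compactness and Lemma \ref{l:BG}, they tend to $G$ in $L^1_\loc(\C)$, uniformly in $n$. Hence $\frac1n\sum_jq_{j,n}\to G$ in $L^1_\loc$, and Claim 1 follows.

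\medskip\noindent
{\bf Claim 2.} We have $\max(h_n-L,0)\to0$ in $L^1_\loc(\C)$.

\medskip
The matrices $B_n$ and $DF^n$ have the same operator norm, which is at least $1$. Let $\nu_{n,c}$ be the projection of $S_{n,c}$ to the $w$-plane. Then
$$h_n(c)\leq\frac1n\big\langle2^{-n}(p_c^n)^*\nu_{n,c},\log\|DF^n\|\big\rangle.$$
So the $h_n$ are locally uniformly bounded above, and it suffices to show that $\limsup h_n(c)\leq L(c)$ for $c\neq0$.

Fix $N\geq1$. On the support of the above measure, $\log\|DF^n\|$ is at most the sum of the functions $\log\|DF^N\|\circ F^{iN}$ for $0\leq i<\lfloor n/N\rfloor$, plus a constant independent of $n$. The $i$-th function has integral
$$\big\langle2^{-(n-iN)}(p_c^{n-iN})^*\nu_{n,c},\log\|DF^N\|\big\rangle.$$
The $\nu_{n,c}$ are supported in a fixed disc, so Lemma \ref{l:Ly} gives
$$\limsup_{n\to\infty}h_n(c)\leq\frac1N\int\log\|DF^N\|\,d\mu_c.$$
By Birkhoff's theorem, $\frac1N\log|(p_c^N)'|\to L(c)>0$ almost everywhere for $\mu_c$. Since $\partial_cp_c^N=(p_c^N)'\sum_{j=1}^N1/(p_c^j)'$, the bounded sequence $\frac1N\log\|DF^N\|$ has the same limit almost everywhere. Letting $N\to\infty$ proves Claim 2.

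\medskip
By Lemma \ref{l:BD}, the $R_n$ have bounded mass, and any limit value is $\Pi^*(\nu)$ with $\nu$ of mass $1/2$. By \eqref{e:proj} and the two claims, $\pi_*(\nu|_{\C^2})=T_\bif$. This measure already has mass $1/2$. So
\begin{equation}\label{e:nu}
\nu\text{ is carried by }\{(c,z)\in\C^2:\ |z|\leq B(1+|c|)\}\qquad\text{and}\qquad\pi_*(\nu)=T_\bif.
\end{equation}

We identify $\nu$ by adapting the invariance argument of \cite[Lemma 5.2]{BD}. Extract further so that, for every $N\geq0$, the currents $\frac1{n2^{n-N}}(\hF^{n-N})^*(S_n)$ converge. What precedes applies to the shifted sequences. The limits are thus $\Pi^*(\nu_N)$, where $\nu_0=\nu$ and each $\nu_N$ satisfies \eqref{e:nu}.

Over $\C^2\setminus\{z=0\}$, the map $\hF$ is a local biholomorphism which sends fibers of $\Pi$ isomorphically to fibers. Hence the signed measure $\nu_N-\frac12F^*(\nu_{N+1})$ is carried by $\{z=0\}$. Its image under $\pi$ is zero by \eqref{e:nu}, and $\pi$ is injective on this line. So it vanishes, and $\nu=2^{-N}(F^N)^*(\nu_N)$ for all $N$.

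For $\phi$ continuous with compact support in $\C^2$, we deduce that
$$|\langle\nu-\mu,\phi\rangle|\leq\int\sup_{|w|\leq B(1+|c|)}\Big|2^{-N}\sum_{p_c^N(z)=w}\phi(c,z)-\int\phi(c,\cdot)\,d\mu_c\Big|\,dT_\bif(c).$$
The parameter $0$ is not in the support of $T_\bif$. By Lemma \ref{l:Ly} and dominated convergence, the right-hand side tends to $0$ as $N\to\infty$. Thus $\nu=\mu$.
\endproof

\proof[{\bf End of the proof of Theorem \ref{t:quad}}]
The class of $(\hF^n)^*(S)$ is $(\hF^n)^*\{S\}$. If $\ell_S=0$, the mass of this current is $O(2^n)$ by Lemma \ref{l:BD}(2), and we are done.

Otherwise we normalize so that $\ell_S=1$. Since $\ell_{S^{(i)}}\to1$, we may also assume $\ell_{S^{(i)}}=1$. For large $i$, the forms $S^{(i)}$ have bounded mass and are supported in a fixed compact subset of $Y\setminus\Sigma$. For each $n$, choose one of them, say $S_n$, such that $(\hF^n)^*(S_n)-(\hF^n)^*(S)$ has norm at most $1$ in the dual of $C^1(Y)$. Proposition \ref{p:unif} gives the result.
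\endproof

\begin{remark}\rm
Let us check that $\Sigma\subset I_1$. Near $o_1$, in the coordinates $(x,y)=(c/z,1/z)$, we have $F(x,y)=(xy,y^2)/(1+xy)$. As we approach $o_1$ along $x=ay$, the action on the slope $s=dx/dy$ tends to $s\mapsto(s+a)/2$. Since $a$ is arbitrary, the graph of $\hF$ contains $\Pi^{-1}(o_1)\times\Pi^{-1}(o_1)$.

Near $o_3:=[1:0:0]$, in the coordinates $(x,y)=(1/c,z/c)$, we have $F(x,y)=(x,1+y^2/x)$. The slope $s=dy/dx$ is sent to $2sy/x-y^2/x^2$. Along $y=ax$, the image point tends to $o_2$ and the image slope tends to $2as-a^2$, which is arbitrary. Along $y^2=ax$ with $a\neq0$, the image point tends to $(0,1+a)$ and the image slope tends to $\infty$. So the graph also contains $\Pi^{-1}(o_3)\times\big(\Pi^{-1}(o_2)\cup\widehat D_\infty\big)$.
\end{remark}

\begin{remark}\label{r:sharp}\rm
Each of the following curves of $Y$ meets exactly one component of $\Sigma$, and its current of integration $S$ has $\ell_S=1$:
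\begin{itemize}
\item a line $\{c=c_0\}$ with its tangent directions, which meets $\Pi^{-1}(o_1)$;
\item a line avoiding $o_1$ and $o_2$ with the directions pointing to $o_1$, which meets $\widehat D_\infty$;
\item the line $\{z=c\}$ with the directions pointing to a given point of $\C^2\setminus\{z=c\}$, which meets $\Pi^{-1}(o_2)$.
\end{itemize}
In $U$, the pull-backs of the first curve are supported in $\{c=c_0\}$, and those of the other two in $\{v_1=0\}$. For the third curve, this is because $DF^n(v)=(v_1,v_1)$ at every point of $F^{-n}\{z=c\}$. Neither set supports $\Rc$, so the conclusion of Theorem \ref{t:quad}(2) fails in all three cases.
\end{remark}

\end{document}
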